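\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NN}{\mathcal{N}}

\title{A short proof of two upper bounds\\ for the Erd\H os--Hooley Delta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
\textbf{Abstract.} The Erd\H os--Hooley function $\Delta(n)$ is the largest number of
divisors of $n$ lying in an interval $]\e^u,\e^{u+1}]$. We give a short elementary proof
that its mean value up to $x$ is $\ll(\log\log x)^3$, in a weighted form which contains the
average bound of La Bret\`eche and Tenenbaum. A variant of the argument lowers the exponent
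in their bound for the normal order from $0.6102\ldots$ to $0.5424\ldots$

\medskip
\textbf{Keywords:} Erd\H os--Hooley function, close divisors, average order, normal order.

\smallskip
\textbf{2020 Mathematics Subject Classification:} primary 11N37; secondary 11K65.
\end{quote}

\section{Introduction and statement of results}

The Delta-function of Erd\H os \cite{Er73} and Hooley \cite{Ho79} is given by
\[
\Delta(n):=\max_{u\in\mathbb R}\Delta(n,u),\qquad
\Delta(n,u):=\sum_{d\mid n,\ \e^u<d\le \e^{u+1}}1\qquad(n\ge1).
\]
Its classical theory and applications are set out in \cite{HT88}. The purpose of this note is
to give a simple proof of the theorem of La Bret\`eche \& Tenenbaum \cite[th.~1.1]{BT23} on
the weighted sums
\[
S(x;g):=\sum_{n\le x}g(n)\Delta(n).
\]
Throughout, $p$ and $r$ stand for primes, and $\log_2:=\log\log$.

Let $A>0$, $y\ge1$, and let $g$ be a non-negative multiplicative function such that
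\begin{equation}\label{hyp}
g(p)\le A,\qquad g(n)\ll_\varepsilon n^\varepsilon\quad(\varepsilon>0),\qquad
\sum_{p\le x}\frac{g(p)}p=y\log_2x+O(1)\quad(x\ge2).
\end{equation}
The theorem in question asserts that
\begin{equation}\label{BT}
S(x;g)\ll x(\log x)^{2y-2}\e^{a\sqrt{\log_2x}}\qquad(x\ge3)
\end{equation}
for each $a>\sqrt2\log2$ and each $g$ in the class $\mathcal M_A(y,c,\eta)$, where $c>0$ and
$0<\eta<1$. This class is obtained on replacing the first and last conditions in \eqref{hyp} by
$g(p^\nu)\le A^\nu$ $(\nu\ge1)$ and
$\sum_{p\le x}g(p)=y\operatorname{li}(x)+O\big(x\e^{-c(\log x)^\eta}\big)$.
By partial summation, all its members satisfy \eqref{hyp}.

\begin{theorem}\label{th1}
Let $A>0$, $y\ge1$, and let $g$ be a non-negative multiplicative function satisfying
\eqref{hyp}. Then
\[
S(x;g)\ll x(\log x)^{2y-2}(\log_2x)^3\qquad(x\ge3).
\]
In particular, \eqref{BT} holds for every $g\in\mathcal M_A(y,c,\eta)$ and every $a>0$.
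\end{theorem}

Bounds of this shape originate with Koukoulopoulos \& Tao \cite{KT23}, who proved
$S(x;\mathbf 1)\ll x(\log_2x)^{11/4}$. Their exponent was reduced to $5/2$ in \cite{BT25};
see \cite{BT26} for weighted moments and \cite{FKT24} for a lower bound. Our exponent $3$ is
therefore not a record, and the interest of Theorem~\ref{th1} lies in its proof.

The upper bounds just quoted rest on the moments
$M_q(n):=\int_{\mathbb R}\Delta(n,u)^q\dd u$ of \cite{MT85} and \cite{Te85}. Adjoining a prime
factor to $n$ doubles $M_q(n)$ and creates further terms, governed on average by the convolution
$\sum_{0<j<q}\binom qjM_j(n)M_{q-j}(n)$. In \cite{BT23}, the resulting system of inequalities
is treated by H\"older's inequality, a Fourier estimate for $M_2$, and an induction on the
number of prime factors. In \cite{KT23}, which is closest to the present work, it is treated by
induction on $q$, over nested sets of integers on which the divisor function and all lower
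moments obey prescribed bounds.

We count instead all sets of close divisors at once, giving weight $z^{q-1}$ to a set with $q$
elements. The convolution then becomes a square, so that the recurrence involves a single
function. Once this function is truncated at height $2$, only a telescoping sum remains.
No moment has to be estimated, and nothing is needed on primes beyond the bounds of Chebyshev
and Mertens. Several ingredients are borrowed. Averaging over the largest prime factor and
counting tuples of close divisors go back to \cite{MT85} and \cite{Te85}. From \cite{KT23} we
take the normalization by the number of divisors, the idea of stopping at a threshold, and the
passage through a tail estimate.

\medskip
The same device applies to the normal order. Let pp signify that a relation is valid outside a
set of integers of natural density $0$. Ford, Green \& Koukoulopoulos \cite{FGK23} showed that
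$\Delta(n)>(\log_2n)^\gamma$ pp for $\gamma<0.35332$. The reverse inequality was established for
$\gamma>\log2$ by Maier \& Tenenbaum \cite{MT09}, and then for
$\gamma>(\log2)/(\log2+1/\log2-1)\approx0.61025$ in \cite[th.~1.3]{BT23}. The next statement
contains the latter result and appears to be new.

\begin{theorem}\label{th2}
Let $\gamma>\gamma_0:=(\log2)\big/\log\Big(\dfrac{\log4}{\log4-1}\Big)\approx0.54246$. Then
\[
\Delta(n)\le(\log_2n)^\gamma\qquad\mathrm{pp}.
\]
\end{theorem}

\section{Average order: proof of Theorem \ref{th1}}

\subsection{Reductions}

As usual, $\tau(n)$ and $\omega(n)$ count the divisors and the prime factors of $n$, and $P^+(n)$
is the largest prime factor, with $P^+(1):=1$. Let $\NN$ be the set of squarefree $n$ with
$P^+(n)\le x$, and put
\[
w(n):=g(n)/n,\qquad \ell(n):=\log\big(2P^+(n)\big).
\]
In this section, implied constants depend on $g$ only, unless otherwise indicated.
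By \eqref{hyp},
\begin{equation}\label{euler}
\prod_{s<p\le t}\big(1+vw(p)\big)\ll_v\Big(\frac{\log2t}{\log2s}\Big)^{vy}
\qquad(v>0,\ 1\le s\le t).
\end{equation}

We begin with the classical passage to logarithmic means, cf.\ \cite[th.~61]{HT88}. If $f\ge0$
satisfies $f(mn)\le\tau(m)f(n)$ for all $m,n\ge1$, then
\begin{equation}\label{red}
\sum_{n\le x}g(n)f(n)\ll\frac{xD}{\log x},\qquad\text{where}\quad
D:=\sum_{n\in\NN}w(n)f(n).
\end{equation}
The choice $f=\Delta$ is admissible, since each divisor of $mn$ is a divisor of $m$ times a
divisor of~$n$. To prove \eqref{red}, let $1\le t\le x$. For squarefree $n\le t$ we have
$\log2t\le t/n+\sum_{p\mid n}\log p$, whence
\[
(\log2t)\sum_{n\in\NN,\ n\le t}g(n)f(n)
\le tD+2A\sum_{m\in\NN}g(m)f(m)\sum_{p\le t/m}\log p\ll tD.
\]
Every integer is the product of a squarefull $k$ and a squarefree number coprime to $k$.
The left-hand side of \eqref{red} is therefore
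\[
\ll\sum_{\substack{k\le x\\ k\text{ squarefull}}}\frac{g(k)\tau(k)\,xD}{k\log(2x/k)}
\ll\frac{xD}{\log x}\sum_{k\text{ squarefull}}\frac{g(k)\tau(k)\log2k}{k},
\]
and the last series converges because its general term is $\ll k^{-3/4}$.

\subsection{A lemma}

Call a non-empty set $E$ of divisors of $n$ a \emph{cluster} if $\max E\le\e\min E$, and let
$\CC(n)$ be the family of all clusters of $n$. Given $0<z\le1$, put $\varphi(q):=z^{q-1}$ and
\begin{equation}\label{defZ}
Z(n):=\frac1{\tau(n)}\sum_{E\in\CC(n)}\varphi(|E|).
\end{equation}

\begin{lemma}\label{lem}
Uniformly for $0<z\le1$ and $x\ge3$, we have
\[
\sum_{n\in\NN,\ Z(n)\ge2}w(n)\ll z(\log x)^{2y-1}\log_2x.
\]
\end{lemma}

\begin{proof}
Let $m$ be squarefree and $p>P^+(m)$. A cluster of $mp$ is uniquely of the form $E\cup pF$,
where each of $E$, $F$ is either empty or a cluster of $m$. Those with $E$ or $F$ empty make up
two copies of $\CC(m)$. Since $\tau(mp)=2\tau(m)$, it follows that
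\begin{equation}\label{rec}
Z(mp)=Z(m)+\frac1{2\tau(m)}\sum_{\substack{E,F\in\CC(m)\\ E\cup pF\in\CC(mp)}}\varphi(|E|+|F|).
\end{equation}
Fix $E,F\in\CC(m)$. If $E\cup pF$ is a cluster, then $p\min F/\min E\in[1/\e,\e]$. So the
primes $p>P^+(m)$ with this property, if any, lie in $[p_0,\e^2p_0]$, where $p_0$ is the least of
them. Chebyshev's bound $\pi(\e^2p_0)\ll p_0/\log p_0$ now gives
\begin{equation}\label{cheb}
\sum_{\substack{p>P^+(m)\\ E\cup pF\in\CC(mp)}}\frac1p\ll\frac1{\ell(m)}.
\end{equation}

Consider the truncated increment
\[
J(m,p):=\min\{Z(mp),2\}-\min\{Z(m),2\}.
\]
By \eqref{rec}, we have $0\le J(m,p)\le Z(mp)-Z(m)$, and $J(m,p)=0$ if $Z(m)\ge2$.
As $\varphi(i+j)=z\varphi(i)\varphi(j)$, we deduce from \eqref{rec} and \eqref{cheb} that
\[
\sum_{p>P^+(m)}\frac{J(m,p)}p
\ll\frac z{\tau(m)\ell(m)}\bigg(\sum_{E\in\CC(m)}\varphi(|E|)\bigg)^2
=\frac{z\,\tau(m)Z(m)^2}{\ell(m)}.
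\]
The left-hand side vanishes unless $Z(m)<2$. Hence, in all cases,
\begin{equation}\label{key}
\sum_{p>P^+(m)}\frac{J(m,p)}p\ll\frac{z\,\tau(m)}{\ell(m)}.
\end{equation}

Now write $n\in\NN$ as $p_1\cdots p_k$ with $p_1<\dots<p_k$. Since $Z(1)=1$, we have
\begin{equation}\label{tel}
\mathbf 1_{\{Z(n)\ge2\}}\le\min\{Z(n),2\}-1=\sum_{1\le j\le k}J(p_1\cdots p_{j-1},p_j).
\end{equation}
Multiply by $w(n)$, sum over $n$, and apply \eqref{euler} and \eqref{key}. This yields
\begin{align*}
\sum_{n\in\NN,\ Z(n)\ge2}w(n)
&\le\sum_{m\in\NN}w(m)\sum_{P^+(m)<p\le x}\frac{A\,J(m,p)}p\prod_{p<r\le x}\big(1+w(r)\big)\\
&\ll z(\log x)^y\sum_{m\in\NN}\frac{w(m)\tau(m)}{\ell(m)^{y+1}}.
\end{align*}
On sorting the integers $m>1$ according to their largest prime factor, we see from \eqref{euler}
that the last sum is
\[
\ll1+\sum_{p\le x}\frac{1}{p(\log p)^{y+1}}\prod_{r<p}\big(1+2w(r)\big)
\ll1+\sum_{p\le x}\frac{(\log p)^{y-1}}p\ll(\log x)^{y-1}\log_2x.\qedhere
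\]
\end{proof}

\subsection{Completion of the proof}

Put $K:=6y\log_2x$. For $n\in\NN$ we have $\Delta(n)\le\tau(n)=2^{\omega(n)}$. Since
$6\log2>4$, estimate \eqref{euler} gives
\begin{equation}\label{large}
\sum_{n\in\NN,\ \omega(n)>K}w(n)\Delta(n)\le2^{-K}\prod_{p\le x}\big(1+4w(p)\big)\ll1.
\end{equation}

Next, let $t\ge K+2$, and select $z:=(K+2)/t$. Suppose that $n\in\NN$, $\omega(n)\le K$ and
$\Delta(n)>t$. Take a cluster of $n$ with $\Delta(n)$ elements, and retain in \eqref{defZ} only
those of its subsets which contain its least element. As $1+z\ge2^z$, we get
\[
Z(n)\ge\frac{(1+z)^{\Delta(n)-1}}{\tau(n)}\ge2^{z(t-1)-K}\ge2.
\]
By Lemma \ref{lem}, we therefore have
\[
W(t):=\sum_{\substack{n\in\NN,\ \omega(n)\le K\\ \Delta(n)>t}}w(n)
\ll\frac{(\log x)^{2y-1}(\log_2x)^2}t\qquad(t\ge K+2).
\]
Moreover, $W(t)\ll(\log x)^y$ for all $t$ by \eqref{euler}, and $W(t)=0$ for $t\ge2^K$. Thus
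\[
\sum_{n\in\NN,\ \omega(n)\le K}w(n)\Delta(n)=\int_0^{2^K}W(t)\dd t
\ll(\log x)^{2y-1}(\log_2x)^3.
\]
Theorem \ref{th1} follows from this bound, \eqref{large}, and \eqref{red} with $f=\Delta$.\qed

\section{Normal order: proof of Theorem \ref{th2}}

We take $g=\mathbf 1$, $y=1$, and give larger weights to large clusters. Fix $\beta$ such that
$\gamma_0<1/\beta<\min(\gamma,1)$, and put $\vartheta:=2^{1-\beta}\in\,]0,1[$. The inequality
$1/\beta>\gamma_0$ is equivalent to $(2-\vartheta)\log2<1$. Hence we may fix $\kappa\in\,]0,1[$
so small that
\[
v:=2^{(2-\vartheta)\kappa}<1+\kappa.
\]
Implied constants may now depend on $\beta$ and $\kappa$.

Define $Z$ and $J$ as before, but with $\varphi(q):=\exp(q^\beta-1)$. Relations \eqref{rec},
\eqref{cheb} and \eqref{tel} remain valid, since they only require that $\varphi\ge0$ and
$\varphi(1)=1$. By convexity, $\vartheta(i+j)^\beta\le i^\beta+j^\beta$, so that
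$\varphi(i+j)^\vartheta\le\e^2\varphi(i)\varphi(j)$. As $0\le J(m,p)\le1$ and
$t\mapsto t^\vartheta$ is subadditive, \eqref{rec} implies
\[
J(m,p)\le\{Z(mp)-Z(m)\}^\vartheta
\le\frac{\e^2}{\tau(m)^\vartheta}
\sum_{\substack{E,F\in\CC(m)\\ E\cup pF\in\CC(mp)}}\varphi(|E|)\varphi(|F|).
\]
Recalling that $J(m,p)=0$ unless $Z(m)<2$, we obtain from \eqref{cheb} the following
substitute for~\eqref{key}:
\[
\sum_{p>P^+(m)}\frac{J(m,p)}p\ll\frac{\tau(m)^{2-\vartheta}}{\ell(m)}.
\]
We also have $J(m,p)\le1$ and $\sum_{p>P^+(m)}1/(p\log p)\ll1/\ell(m)$. Therefore, for
squarefree $m$,
\begin{equation}\label{key2}
\sum_{p>P^+(m)}\frac{J(m,p)}{p\log p}
\ll\frac1{\ell(m)}\min\Big\{1,\frac{\tau(m)^{2-\vartheta}}{\ell(m)}\Big\}
\le\frac{v^{\omega(m)}}{\ell(m)^{1+\kappa}},
\end{equation}
where the last step uses $\min(1,t)\le t^\kappa$.

Let $3\le\xi\le x$. For $n\in\NN$, denote by $n_\xi$ the product of the prime factors of $n$
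exceeding~$\xi$, and put $\NN_\xi:=\{n_\xi:n\in\NN\}$. We apply \eqref{tel} to $n_\xi$, noting that
$J(1,p)=0$ for $p>\xi$ because $\{1,p\}$ is not a cluster. By \eqref{euler} and \eqref{key2}, we
get, uniformly in $\xi$,
\begin{equation}\label{exc}
\begin{aligned}
\sum_{n\in\NN,\ Z(n_\xi)\ge2}\frac1n
&\ll\log\xi\sum_{m\in\NN_\xi,\ m>1}\frac1m\sum_{p>P^+(m)}\frac{J(m,p)\log x}{p\log p}\\
&\ll\log\xi\,\log x\sum_{m\in\NN_\xi,\ m>1}\frac{v^{\omega(m)}}{m\,\ell(m)^{1+\kappa}}\\
&\ll\log\xi\,\log x\sum_{p>\xi}\frac{(\log p/\log\xi)^v}{p(\log p)^{1+\kappa}}
\ll\frac{\log x}{(\log\xi)^\kappa}.
\end{aligned}
\end{equation}
If, on the other hand, $Z(n_\xi)<2$ and $\omega(n)\le K$, then a single cluster of maximal size
shows that $\varphi(\Delta(n_\xi))\le2\tau(n_\xi)\le2^{K+1}$. Hence
\begin{equation}\label{good}
\Delta(n)\le2^\xi\Delta(n_\xi)\le2^\xi(K+2)^{1/\beta}.
\end{equation}

Finally, put $T:=\frac12(\log_2x)^\gamma$. The function $f:=\min(\Delta/T,1)$ is admissible in
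\eqref{red}. Estimating $D$ by means of \eqref{large}, \eqref{exc} and \eqref{good}, we obtain
\[
\frac1x\,\big|\{n\le x:\Delta(n)\ge T\}\big|
\ll\frac1{T\log x}+\frac1{(\log\xi)^\kappa}+\frac{2^\xi(K+2)^{1/\beta}}T.
\]
Since $\gamma>1/\beta$, letting $x$ and then $\xi$ tend to infinity shows that the left-hand side
tends to~$0$. For large $x$ we have $T\le(\log_2n)^\gamma$ whenever $\sqrt x<n\le x$, and
Theorem \ref{th2} follows.\qed

\begin{thebibliography}{99}\small

\bibitem{BT23} R. de la Bret\`eche \& G. Tenenbaum, Two upper bounds for the Erd\H os--Hooley
Delta-function, \emph{Sci. China Math.} \textbf{66} (2023), no.~12, 2683--2692; arXiv:2210.13897.

\bibitem{BT25} R. de la Bret\`eche \& G. Tenenbaum, Note on the mean value of the
Erd\H os--Hooley Delta-function, \emph{Acta Arith.} \textbf{219} (2025), no.~4, 379--394.

\bibitem{BT26} R. de la Bret\`eche \& G. Tenenbaum, On moments of the Erd\H os--Hooley
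Delta-function, preprint, arXiv:2512.05652.

\bibitem{Er73} P. Erd\H os, Problem 218, \emph{Canad. Math. Bull.} \textbf{16} (1973).

\bibitem{FGK23} K. Ford, B. Green \& D. Koukoulopoulos, Equal sums in random sets and the
concentration of divisors, \emph{Invent. Math.} \textbf{232} (2023), 1027--1160.

\bibitem{FKT24} K. Ford, D. Koukoulopoulos \& T. Tao, A lower bound on the mean value of the
Erd\H os--Hooley Delta function, \emph{Proc. London Math. Soc.} (3) \textbf{129} (2024);
arXiv:2308.11987.

\bibitem{HT88} R.R. Hall \& G. Tenenbaum, \emph{Divisors}, Cambridge Tracts in Mathematics 90,
Cambridge University Press, 1988.

\bibitem{Ho79} C. Hooley, On a new technique and its applications to the theory of numbers,
\emph{Proc. London Math. Soc.} (3) \textbf{38} (1979), 115--151.

\bibitem{KT23} D. Koukoulopoulos \& T. Tao, An upper bound on the mean value of the
Erd\H os--Hooley Delta function, \emph{Proc. London Math. Soc.} (3) \textbf{127} (2023),
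1865--1885; arXiv:2306.08615.

\bibitem{MT85} H. Maier \& G. Tenenbaum, On the normal concentration of divisors,
\emph{J. London Math. Soc.} (2) \textbf{31} (1985), 393--400.

\bibitem{MT09} H. Maier \& G. Tenenbaum, On the normal concentration of divisors, 2,
\emph{Math. Proc. Cambridge Philos. Soc.} \textbf{147} (2009), no.~3.

\bibitem{Te85} G. Tenenbaum, Sur la concentration moyenne des diviseurs,
\emph{Comment. Math. Helv.} \textbf{60} (1985), 411--428.

\end{thebibliography}
\end{document}
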